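\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title[Stanley's conjecture for almost all matroids]{Differentiable $h$-vectors and \\ Stanley's conjecture for almost all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid is a pure O-sequence. Corry, Dochtermann, McClain, Perkinson, and Yi proved this for matroids with a cycle system, all of which are regular. We prove it for asymptotically almost all matroids. The main step is to show that the successive differences of a matroid $h$-vector form an O-sequence for as long as they are nonnegative. This extends the $g$-theorem for matroids from the middle degree to the largest possible range, and it confirms a statement proposed by H\'a, Stokes, and Zanello. It follows that Stanley's conjecture holds for every coloop-free matroid of rank $d$ with $h_{d-1}\le h_d$. The proof is a deletion/contraction induction controlled by the Hodge index theorem. Using algebraic shifting, we also prove the conjecture for every matroid that is spanned by its nontrivial parallel classes.
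\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid $M$ of rank $d$ form a shellable simplicial complex. Its $h$-vector $(h_0,\dots,h_d)$ is therefore an \emph{O-sequence}: some order ideal of monomials has exactly $h_i$ members of degree $i$. An O-sequence is \emph{pure} if the order ideal can be chosen with all of its maximal members in a single degree. The following problem dates from 1977.

\begin{conj}[Stanley \cite{Stanley}]\label{conj:Stanley}
For every matroid $M$, the sequence $h(M)$ is a pure O-sequence.
\end{conj}

The known cases include cographic matroids (Merino \cite{Merino}), cotransversal matroids (Oh \cite{OhCo}), paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez, and Villarroel-Flores \cite{MNRV}), truncations (Constantinescu, Kahle, and Varbaro \cite{CKV}), and matroids of rank at most four (H\'a, Stokes, and Zanello \cite{HSZ}; Klee and Samper \cite{KS}).

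Corry, Dochtermann, McClain, Perkinson, and Yi \cite{CDMPY} generalized Merino's chip-firing argument. They proved the conjecture for matroids that admit a \emph{cycle system}, by counting the associated coparking functions. Dochtermann, Huang, Mawhinney, Oh, and Xu \cite{DHMOX} then showed that such matroids are always regular, so by \cite{PvdP} they make up a vanishing proportion of all matroids. Oh \cite{OhRel} has since relaxed the construction. His version recovers the theorems for rank four, corank two, and triconed graphs, and it covers the Wagner and Petersen graphs.

\subsection{Our contributions}
The proof in \cite{CDMPY} follows a deletion/contraction recursion, and the cycle system says which element to remove at each step. We use the same recursion on an arbitrary matroid, but we keep track only of numerical information. The element to remove is found by averaging, and a Hodge index inequality shows that it has the required properties.

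Write $g_i=h_i-h_{i-1}$, with $h_{-1}=0$. For coloop-free matroids, the $g$-theorem of Hausel and Sturmfels \cite{HS} and Swartz \cite{Swartz} says that the $g_i$ form an O-sequence up to the middle degree. Our first result removes the restriction on the degree.

\begin{theorem}[Theorem \ref{thm:g}]\label{intro:g}
Let $M$ be any matroid, and suppose that $h_k>0$ and $h_{k-1}\le h_k$. Then $(g_0,g_1,\dots,g_k)$ is an O-sequence.
\end{theorem}

The range is optimal, since an O-sequence has no negative entries. Theorem \ref{intro:g} gives the first case of the next result, and the two following cases are consequences of the first. The last case needs a different construction.

\begin{theorem}[Theorem \ref{thm:main}, Corollaries \ref{cor:nonbases} and \ref{cor:cogirth}, Theorem \ref{thm:parallel}]\label{intro:cases}
Let $M$ be a matroid of rank $d\ge1$ on $n$ elements. Each of the following conditions implies that $h(M)$ is a pure O-sequence.
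\begin{itemize}
\item $M$ has no coloops and $h_{d-1}\le h_d$.
\item At most $\binom{n-2}{d}$ of the $d$-element subsets of the ground set are dependent.
\item Every cocircuit of $M$ has more than $d$ elements.
\item $M$ has a basis in which every element is parallel to some other element of $M$.
\end{itemize}
\end{theorem}

We combine the second condition with estimates of Pendavingh and van der Pol \cite{PvdP}.

\medskip
\noindent\textbf{Main Result.} (Corollary \ref{cor:almost}) Among the matroids on $\{1,\dots,n\}$, the proportion that satisfy Conjecture \ref{conj:Stanley} tends to $1$ as $n\to\infty$.
\medskip

We do not prove Conjecture \ref{conj:Stanley} in full. Theorem \ref{intro:cases} does not cover all graphic matroids, or all matroids with cycle systems. The two approaches can be combined, however. Since $h$-polynomials multiply under direct sums, the conjecture holds whenever each connected component has a cycle system or satisfies one of the four conditions.

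\subsection{Related work}
H\'a, Stokes, and Zanello \cite{HSZ} proposed approaching Conjecture \ref{conj:Stanley} through two statements, recorded as (A) and (B) in the survey \cite[Section 3]{MNZ}. Statement (A) is that a matroid $h$-vector is differentiable for as long as it is nondecreasing, which is Theorem \ref{intro:g}. We make no claim about (B), which concerns shifted sums of arbitrary pure O-sequences. That a differentiable O-sequence is pure is known from \cite{BMMNZ}, and it is also the reason the conjecture holds for truncations \cite{CKV}.

Our Main Result would follow from \cite{MNRV} together with the conjecture that almost all matroids are paving (see \cite{PvdP}). Our proof does not depend on that conjecture. It also cannot be replaced by an appeal to \cite{CKV}, because almost no matroid is a truncation \cite{PvdP}.

The geometric tools we use are the tautological classes of Berget, Eur, Spink, and Tseng \cite{BEST}, whose positivity rests on work of Ardila, Denham, and Huh \cite{ADH}. The proof of Theorem \ref{thm:g} is modeled on the inductive proof of Macaulay's theorem by \'Abrego, Fern\'andez-Merchant, and Llano \cite{AFL}. The new ingredient is Proposition \ref{prop:hodge}, which makes that kind of induction work for the differences $g_i$.

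\subsection{Organization}
Section \ref{sec:prelim} collects background and states the results we quote. In Section \ref{sec:hodge} we compare the $h$-vectors of $M$ and $M/e$. Section \ref{sec:main} proves Theorem \ref{intro:g} and applies it to Stanley's conjecture. Section \ref{sec:parallel} treats matroids with parallel elements, and Section \ref{sec:questions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We often write $e$ for the singleton $\{e\}$.

\subsection{Matroids and $h$-vectors}
Let $\Delta$ be a pure simplicial complex whose facets have $d$ elements. Its $h$-polynomial is
\begin{equation}\label{eq:hdef}
h(\Delta;z)=\sum_k h_k(\Delta)z^k=\sum_{F\in\Delta}z^{|F|}(1-z)^{d-|F|}.
\end{equation}
We use the following standard facts \cite{Stanley}. If $\Delta$ is shellable, then $\Delta$ and all of its links are Cohen--Macaulay. If $\Delta$ is Cohen--Macaulay, then $h(\Delta)$ is an O-sequence, and for every vertex $v$ we have
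\begin{equation}\label{eq:link}
h_k(\lk v)\le h_k(\Delta)\qquad\text{for all }k.
\end{equation}
The reason for \eqref{eq:link} is that an Artinian reduction of the face ring of $\Delta$ surjects onto one for the star of $v$.

For a matroid $M$ of rank $d$, we write $h(M)$ for the $h$-vector of its independence complex $\Ind(M)$. We set $g_k(M)=h_k(M)-h_{k-1}(M)$, where entries outside the range $0,\dots,d$ are zero. Removing loops and coloops does not change the polynomial $h(M;z)$, and $h_d>0$ if $M$ has no coloops. If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{eq:dc}
h_k(M)=h_k(M\setminus e)+h_{k-1}(M/e).
\end{equation}
By \eqref{eq:hdef}, the sum of $h(M/e;z)$ over all non-loops $e$ equals $\sum_F|F|z^{|F|-1}(1-z)^{d-|F|}$. This is $(1-z)h'(M;z)+d\,h(M;z)$, which gives McMullen's identity
\begin{equation}\label{eq:sum}
\sum_{e\text{ non-loop}} h_k(M/e)=(k+1)h_{k+1}(M)+(d-k)h_k(M).
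\end{equation}
Finally, $h(M)$ is log-concave and has no internal zeros \cite{ADH,BST}. In particular, if $h_k>0$ and $g_k\ge0$, then $g_j\ge0$ for all $j\le k$. Likewise, if $g_k>0$, then $g_j>0$ for all $0\le j\le k$.

\subsection{Multicomplexes and O-sequences}
Order the monomials of degree $k$ in $x_1,x_2,\dots$ so that $u$ precedes $v$ when $u$ has the smaller exponent at the last variable where they differ. Let $I_k(m)$ consist of the first $m$ monomials in this order. For a set $A$ of monomials of degree $k\ge1$, let $\partial A$ be the set of their divisors of degree $k-1$. Put $\partial_k(m)=|\partial I_k(m)|$.

Macaulay's theorem states that
\[
\partial I_k(m)=I_{k-1}(\partial_k(m))\qquad\text{and}\qquad|\partial A|\ge\partial_k(|A|).
\]
Thus a sequence $a=(1,a_1,\dots,a_s)$ of nonnegative integers is an O-sequence if and only if $\partial_k(a_k)\le a_{k-1}$ for $1\le k\le s$. In that case $L(a)=\bigcup_k I_k(a_k)$ is an order ideal, or \emph{multicomplex}, with degree sequence $a$. Note that $L(a)\subseteq L(a')$ whenever $a\le a'$ entrywise.

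Replacing a factor $x_j$ by $x_1$ never moves a monomial later in the order. The members of $I_k(m)$ divisible by $x_1$ are therefore exactly the monomials in $x_1\cdot\partial I_k(m)$. In particular,
\begin{equation}\label{eq:trivial}
\partial_k(m)\le m.
\end{equation}

\subsection{Tautological classes}
Let $E$ be a set with $n$ elements, and let $A(E)$ be the real Chow ring of the permutohedral variety of $E$. As in \cite[Theorem 2.1]{BEST}, we use the following description. Take the continuous functions of $t\in\R^E$ that are polynomial on each chamber of the braid arrangement, and work modulo the ideal generated by the coordinates $t_j$. The top graded piece $A^{n-1}(E)$ is one-dimensional, with degree map $\int$.

For a matroid $M$ on $E$ and a point $t$ with distinct coordinates, let $B_t(M)$ be the basis of largest total weight. The classes $c_k(M)\in A^k(E)$, written $c_k(\mathcal S_M^\vee)$ in \cite{BEST}, are the homogeneous parts of
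\[
c(M)=\prod_{j\in B_t(M)}(1+t_j).
\]
For $S\subseteq E$ with $|S|\ge2$, put $\alpha_S=-\min_{j\in S}t_j$, and write $\alpha=\alpha_E$. We need the following special cases of \cite[Theorem A and Theorem 9.13]{BEST}.

\begin{thm}[Berget--Eur--Spink--Tseng]\label{thm:BEST}\leavevmode
\begin{enumerate}
\item For every matroid $M$ on $E$ and $0\le k\le n-1$, we have $\int\alpha^{n-1-k}c_k(M)=h_k(M)$.
\item Let $M_1,\dots,M_m$ be coloop-free matroids on $E$. For $\kappa\in\N^m$ with $|\kappa|=n-1$, put $J(\kappa)=\int\prod_a c_{\kappa_a}(M_a)$. Then $\sum_\kappa J(\kappa)z^\kappa$ is a denormalized Lorentzian polynomial. In particular, for every $\kappa\in\N^m$ with $|\kappa|=n-3$, the symmetric matrix $\big(J(\kappa+\mathbf e_a+\mathbf e_b)\big)_{a,b}$ has at most one positive eigenvalue.
\end{enumerate}
\end{thm}

Part (2) is a Hodge index theorem. See \cite{LP} for the full Hodge--Riemann relations in this setting.

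\section{A Hodge index inequality}\label{sec:hodge}

In this section $M$ is a matroid on $E$ with no loops or coloops, $n=|E|$, and $e\in E$ is fixed. Put
\[
p_k=h_k(M)-h_k(M/e).
\]
These numbers are nonnegative by \eqref{eq:link}. We first express them as intersection numbers, and then show that they increase wherever $h(M)$ is increasing and strictly convex.

\subsection{The class attached to an element}
Let $\widehat M$ be the matroid on $E$ obtained from $M\setminus e$ by adding $e$ back as a coloop, so that $h(\widehat M;z)=h(M\setminus e;z)$. Define two piecewise linear functions
\[
\lambda=\max_{C}\ \min_{j\in C}t_j\qquad\text{and}\qquad \eps=\lambda+\alpha,
\]
where $C$ ranges over the circuits of $M$ that contain $e$.

\begin{lemma}\label{lem:eps}
Suppose $n\ge3$. The following identities hold for $0\le k\le n-2$.
\begin{enumerate}
\item $c_{k+1}(\widehat M)=c_{k+1}(M)+\lambda\,c_k(M)$.
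\item $\int\eps\,\alpha^{n-2-k}c_k(M)=p_k$.
\item $\int\eps\,\alpha^{n-2-k}c_k(\widehat M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $t$ with distinct coordinates, and let $X_s=\{j:t_j\ge s\}$. By the greedy algorithm, the weights of the elements of $B_t(M)$ are the values of $s$ at which the rank of $X_s$ jumps. The rank of $X_s$ in $\widehat M$ is one more than its rank in $M$ if $X_s$ contains a circuit of $M$ through $e$, that is, if $s\le\lambda(t)$. Otherwise the two ranks agree. Hence $B_t(\widehat M)$ consists of $B_t(M)$ and one further element, whose weight is $\lambda(t)$. So $c(\widehat M)=(1+\lambda)c(M)$.

(2) By (1), we have $\eps\,c_k(M)=\alpha\,c_k(M)+c_{k+1}(\widehat M)-c_{k+1}(M)$. By Theorem \ref{thm:BEST}(1), the integral equals $h_k(M)+h_{k+1}(M\setminus e)-h_{k+1}(M)$. This is $p_k$ by \eqref{eq:dc}.

(3) Let $\alpha'=\alpha_{E\setminus e}$. If $t_e$ is a smallest coordinate of $t$, then $\lambda=t_e=-\alpha$, so $\eps=0$. Otherwise $\alpha=\alpha'$. Therefore $\eps\alpha=\eps\alpha'$ as functions on $\R^E$.

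Functions that do not depend on $t_e$ give a ring homomorphism $A(E\setminus e)\to A(E)$. Since $t_e=0$ in $A(E)$, the class $c_k(\widehat M)$ is the image of $c_k(M\setminus e)$. So $(\alpha')^{n-2-k}c_k(\widehat M)$ comes from $A^{n-2}(E\setminus e)$, which is spanned by $(\alpha')^{n-2}$. The integral in (3) is thus a multiple of
\[
\int\eps\,(\alpha')^{n-2}=\int\eps\,\alpha^{n-2}=p_0=0.\qedhere
\]
\end{proof}

\subsection{Comparison with a contraction}

\begin{prop}\label{prop:hodge}
Suppose that $i\ge1$ and $g_{i+1}(M)>g_i(M)>0$. Then $g_i(M/e)\le g_i(M)$.
\end{prop}

\begin{proof}
The assertion is equivalent to $p_{i-1}\le p_i$. Since $h_{i+1}(M)>0$ and $M$ has no coloops, we have $i+1\le n-1$. So $q=n-2-i$ is nonnegative.

For $S\subseteq E$ with $|S|\ge2$, let $C_S$ be the matroid on $E$ in which $S$ is a circuit and all other elements are loops. It has no coloops. The basis $B_t(C_S)$ is $S$ with its lightest element removed, so
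\[
(1-\alpha_S)\,c(C_S)=\prod_{j\in S}(1+t_j)=1\quad\text{in }A(E).
\]
Hence $c_k(C_S)=\alpha_S^k$ for all $k$.

Apply Theorem \ref{thm:BEST}(2) to $M$ and all of the matroids $C_S$. Let $\kappa$ have entry $i-1$ at $M$, entry $q$ at $C_E$, and zeros elsewhere. We obtain a symmetric bilinear form $Q$ with at most one positive eigenvalue, on a vector space with basis the symbols $\alpha_S$ and one further symbol $\delta$. For linear combinations $D,D'$ of the $\alpha_S$, the form is given by
\[
Q(D,D')=\int DD'\alpha^qc_{i-1}(M),\quad
Q(D,\delta)=\int D\,\alpha^qc_i(M),\quad
Q(\delta,\delta)=\int\alpha^qc_{i+1}(M).
\]
By inclusion--exclusion, the maximum of finitely many numbers is a signed sum of the minima of their nonempty subfamilies. So $\lambda$ is an integer combination of functions $\alpha_S$, where each $S$ is a union of circuits through $e$. We may therefore regard $\lambda$ and $\eps=\lambda+\alpha$ as vectors in this space.

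Put $w=\delta-\alpha$. Theorem \ref{thm:BEST}(1) gives
\[
Q(\alpha,\alpha)=h_{i-1}>0,\qquad Q(\alpha,w)=g_i>0,\qquad Q(w,w)=g_{i+1}-g_i>0.
\]
Lemma \ref{lem:eps}(2) gives
\[
Q(\eps,\alpha)=p_{i-1},\qquad Q(\eps,w)=p_i-p_{i-1}.
\]
Since $w+\eps=\delta+\lambda$, parts (1) and (3) of Lemma \ref{lem:eps} give
\[
Q(\eps,w+\eps)=\int\eps\,\alpha^q\big(c_i(M)+\lambda\,c_{i-1}(M)\big)=\int\eps\,\alpha^qc_i(\widehat M)=0.
\]
Hence $Q(\eps,\eps)=p_{i-1}-p_i$.

Suppose now that $p_{i-1}>p_i$. Then $p_{i-1}>0$, $Q(\eps,\eps)>0$, and $Q(\eps,w)<0$. The vector $u=p_{i-1}w-g_i\eps$ satisfies $Q(u,\alpha)=0$ and
\[
Q(u,u)=p_{i-1}^2\,Q(w,w)-2p_{i-1}g_i\,Q(\eps,w)+g_i^2\,Q(\eps,\eps)>0.
\]
So $\alpha$ and $u$ span a plane on which $Q$ is positive definite. This is impossible, because $Q$ has at most one positive eigenvalue.
\end{proof}

\section{Differentiability of $h$-vectors}\label{sec:main}

In this section we prove Macaulay's inequalities for the numbers $g_i$ and use them to construct pure multicomplexes.

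\subsection{Deletion and contraction}
The next lemma is a form of the inequality in \cite{AFL}. We include its short proof.

\begin{lemma}\label{lem:shadow}
For integers $i\ge1$ and $b,c\ge0$, we have
\[
\partial_{i+1}(b+c)\le\max\{c,\ \partial_{i+1}(b)+\partial_i(c)\}.
\]
\end{lemma}

\begin{proof}
Let $B$ consist of the first $b$ monomials of degree $i+1$ in $x_2,x_3,\dots$, and let $C=I_i(c)$. Then $C$ is the disjoint union of $x_1\partial C$ and a set $C_0$ of monomials not divisible by $x_1$. Both $C_0$ and $\partial B$ are initial segments among the monomials of degree $i$ in $x_2,x_3,\dots$, so one contains the other.

The set $B\cup x_1C$ has $b+c$ elements, and
\[
\partial(B\cup x_1C)=\partial B\cup C\cup x_1\partial C=(\partial B\cup C_0)\sqcup x_1\partial C.
\]
The right side has $\max\{\partial_{i+1}(b),\,c-\partial_i(c)\}+\partial_i(c)$ elements. The result now follows from Macaulay's theorem.
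\end{proof}

\begin{thm}\label{thm:g}
Let $M$ be a matroid, and suppose that $h_k>0$ and $h_{k-1}\le h_k$. Then $(g_0,\dots,g_k)$ is an O-sequence.
\end{thm}

\begin{proof}
By log-concavity, $g_0,\dots,g_k$ are nonnegative, and Macaulay's inequality is automatic at an entry equal to zero. So it suffices to prove the following for every matroid $M$ and every $i\ge0$:
\begin{equation}\label{eq:claim}
g_{i+1}(M)>0\quad\Longrightarrow\quad\partial_{i+1}\big(g_{i+1}(M)\big)\le g_i(M).
\end{equation}
We induct on the size of the ground set. We may assume that $M$ has no loops or coloops. Let $d$ be its rank.

For $i=0$, both sides of the inequality equal $1$. So let $i\ge1$ and $g_{i+1}>0$. Then $i<d$, and $g_i>0$ by log-concavity. If $g_{i+1}\le g_i$, we are done by \eqref{eq:trivial}. We therefore assume $g_{i+1}>g_i>0$.

Subtracting \eqref{eq:sum} in degree $i-1$ from \eqref{eq:sum} in degree $i$ gives
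\[
\sum_{e}g_i(M/e)=(i+1)g_{i+1}+(d-i+1)g_i>0.
\]
Choose an element $e$ for which $c=g_i(M/e)$ is positive. By Proposition \ref{prop:hodge}, we have $c\le g_i$. Put $b=g_{i+1}(M\setminus e)$. By \eqref{eq:dc},
\[
b=g_{i+1}-c\ge g_{i+1}-g_i>0.
\]
Since $b$ and $c$ are both positive, the induction hypothesis applies to $M\setminus e$ and to $M/e$. It gives
\[
\partial_{i+1}(b)+\partial_i(c)\le g_i(M\setminus e)+g_{i-1}(M/e)=g_i(M).
\]
Both terms of the maximum in Lemma \ref{lem:shadow} are thus at most $g_i(M)$. Since $g_{i+1}(M)=b+c$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $M$ be a coloop-free matroid of rank $d$ with $h_{d-1}\le h_d$. Then $h(M)$ is a pure O-sequence.
\end{thm}

\begin{proof}
By Theorem \ref{thm:g}, the sequence $g=(g_0,\dots,g_d)$ is an O-sequence. Let $y$ be a new variable, and put
\[
P=\{u\,y^j:\ u\in L(g),\ j\ge0,\ \deg u+j\le d\}.
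\]
This is a multicomplex with $g_0+\dots+g_k=h_k$ members of degree $k$, for each $k\le d$. If $v\in P$ has degree less than $d$, then $vy\in P$. Hence $P$ is pure.
\end{proof}

\begin{cor}\label{cor:nonbases}
Let $M$ have rank $d\ge1$ and $n$ elements. If at most $\binom{n-2}{d}$ of the $d$-element subsets of the ground set are dependent, then $h(M)$ is a pure O-sequence.
\end{cor}

\begin{proof}
The case $d=n$ is trivial, so assume $d<n$. A coloop would force at least $\binom{n-1}{d}>\binom{n-2}{d}$ dependent $d$-sets, so $M$ has no coloops.

Since $h(M)$ is an O-sequence with $h_1\le n-d$, we have $h_k\le\binom{n-d+k-1}{k}$ for all $k$. Therefore
\[
h_0+\dots+h_{d-1}\le\binom{n-1}{d-1}\qquad\text{and}\qquad h_{d-1}\le\binom{n-2}{d-1}.
\]
The number of bases is $h_0+\dots+h_d$, and by hypothesis it is at least $\binom nd-\binom{n-2}d$. So
\[
h_d-h_{d-1}\ge\binom nd-\binom{n-2}{d}-\binom{n-1}{d-1}-\binom{n-2}{d-1}=0,
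\]
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:almost}
Conjecture \ref{conj:Stanley} holds for a proportion of the matroids on $\{1,\dots,n\}$ that tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
We use two results of Pendavingh and van der Pol \cite{PvdP,PvdP2}. For a proportion of these matroids tending to $1$, the rank $d$ satisfies $|d-n/2|<\sqrt n$, and the fraction of $d$-element sets that are dependent is $O((\log n)^3/n)$. For such $d$,
\[
\binom{n-2}{d}\Big/\binom nd=\frac{(n-d)(n-d-1)}{n(n-1)}=\frac14+o(1).
\]
Corollary \ref{cor:nonbases} therefore applies to all of these matroids once $n$ is large.
\end{proof}

The hypothesis of Theorem \ref{thm:main} can also be checked from the cocircuits.

\begin{cor}\label{cor:cogirth}
Let $M$ have rank $d\ge1$. If every cocircuit of $M$ has more than $d$ elements, then $h(M)$ is a pure O-sequence.
\end{cor}

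\begin{proof}
The hypothesis excludes coloops. Order the ground set. An element $b$ of a basis $B$ is \emph{passive} if $(B\setminus b)\cup b'$ is a basis for some $b'<b$. Recall that $h_k$ counts the bases with exactly $k$ passive elements.

Let $B$ be a basis in which every element except $a$ is passive. Then $a$ is the least element of the cocircuit $D$ complementary to the closure of $B\setminus a$. In particular, $B\setminus a$ determines $B$. We claim that for each $e\in D$, every element of the basis $B\setminus a$ of $M/e$ is passive.

Take $b\in B\setminus a$, and choose $b'<b$ such that $(B\setminus b)\cup b'$ is a basis of $M$. In the rank-two matroid $M/(B\setminus\{a,b\})$, both $\{a,b'\}$ and $\{e,b\}$ are bases. If $b'$ is parallel to $b$ in this matroid, then $\{e,b'\}$ is a basis. If not, then $b'\in D$, so $a<b'<b$, and at least one of $a,b'$ forms a basis with $e$. In both cases $b$ is passive in $M/e$, which proves the claim.

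Counting the pairs $(B,e)$ and using \eqref{eq:sum}, we obtain
\[
(d+1)h_{d-1}\le\sum_e h_{d-1}(M/e)=d\,h_d+h_{d-1}.
\]
So $h_{d-1}\le h_d$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Examples and remarks}
\begin{enumerate}
\item The projective geometry $PG(d-1,q)$ has cocircuits of size $q^{d-1}$, so Corollary \ref{cor:cogirth} applies for all $d\ge3$. These matroids are not regular, and so have no cycle system \cite{DHMOX}. For $d\ge4$ they are not paving.
\item More generally, Corollary \ref{cor:cogirth} applies to the column matroid of a generator matrix of any linear code whose minimum distance exceeds its dimension.
\item The cocircuit bound is the best possible for the inequality $h_{d-1}\le h_d$. For $d\ge2$, the direct sum of $d$ copies of $U_{1,d}$ has cocircuits of size $d$ and $h$-polynomial $(1+(d-1)z)^d$. Here $h_{d-1}>h_d$.
\end{enumerate}

\section{Matroids spanned by parallel elements}\label{sec:parallel}

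The $h$-vectors in Theorem \ref{thm:main} are nondecreasing. In this section we treat a class in which they can decrease over arbitrarily many steps, as they do for the direct sum of $d$ copies of $U_{1,2}$.

A complex on a linearly ordered set $Y$ is \emph{shifted} if replacing a vertex of a face by a smaller element of $Y$ not in the face always gives a face. Exterior algebraic shifting over $\mathbb Q$ assigns to each complex on $Y$ a shifted complex on $Y$. We use the following properties \cite{Kalai}. The operation preserves face numbers and inclusions, and it takes Cohen--Macaulay complexes to pure complexes. Moreover, pure shifted complexes are shellable.

\begin{thm}\label{thm:parallel}
Suppose that $M$ has a basis $Y$ in which every element is parallel to some other element of $M$. Then $h(M)$ is a pure O-sequence.
\end{thm}

\begin{proof}
Let $d=|Y|$. Choose one parallel partner for each $y\in Y$, and let $N$ be the matroid obtained by deleting these $d$ partners. Each independent set $F$ of $N$ corresponds to $2^{|F\cap Y|}$ independent sets of $M$. So
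\begin{equation}\label{eq:double}
h(M;z)=\sum_{F\in\Ind(N)}2^{|F\cap Y|}z^{|F|}(1-z)^{d-|F|}.
\end{equation}

We first replace $\Ind(N)$ by a more convenient complex. Order $Y$. For each independent set $\sigma$ of $N$ disjoint from $Y$, let $\Gamma_\sigma$ be the algebraic shift of $\Ind((N/\sigma)|Y)$. Since $Y$ spans $N$, the complex $\Gamma_\sigma$ is pure with facets of size $d-|\sigma|$. Also, $\Gamma_\sigma\subseteq\Gamma_\tau$ whenever $\tau\subseteq\sigma$. Hence
\[
\Gamma=\{\sigma\cup S:\ \sigma\text{ as above},\ S\in\Gamma_\sigma\}
\]
is a pure complex with facets of size $d$, and $Y$ is one of its facets.

The complex $\Gamma$ is shellable. To see this, list the sets $\sigma$ in order of nondecreasing size, and for each $\sigma$ list the facets $\sigma\cup S$ following a shelling of $\Gamma_\sigma$. A subset of $\sigma\cup S$ that does not contain $\sigma$ lies in an earlier facet. A subset $\sigma\cup S'$ lies in an earlier facet exactly when $S'$ lies in an earlier facet of $\Gamma_\sigma$. So each facet contains a unique minimal new face.

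For $I\subseteq Y$, let $H_I$ be the $h$-vector of $\lk_\Gamma I$. Each $H_I$ is an O-sequence of degree at most $d-|I|$. By \eqref{eq:link}, we have $H_{I'}\le H_I$ entrywise when $I\subseteq I'$. Since shifting preserves face numbers, we may replace $\Ind(N)$ by $\Gamma$ in \eqref{eq:double}. Writing $2^{|F\cap Y|}$ as the number of subsets $I\subseteq F\cap Y$ then gives
\begin{equation}\label{eq:HI}
h(M;z)=\sum_{I\subseteq Y}z^{|I|}H_I(z).
\end{equation}

Now let $I\ne Y$, and let $y$ be the least element of $Y\setminus I$. We claim that $H_I$ and $H_{I\cup y}$ agree in all degrees below $m=d-|I|$. Let $\sigma\cup S$ be a face of $\lk_\Gamma I$ that avoids $y$ and has fewer than $m$ elements. Then $S\cup I$ is not a facet of the pure complex $\Gamma_\sigma$, so it extends by some vertex of $Y\setminus I$. Since $\Gamma_\sigma$ is shifted, it extends by $y$.

It follows that the faces of $\lk_\Gamma I$ split into pairs $\{F,F\cup y\}$ with $F\in\lk_\Gamma(I\cup y)$, together with some unpaired faces of size $m$. In \eqref{eq:hdef}, each pair contributes $z^{|F|}(1-z)^{m-1-|F|}$, and each unpaired face contributes $z^m$. So $H_I(z)-H_{I\cup y}(z)$ is a scalar multiple of $z^m$, as claimed.

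Finally, regard the elements of $Y$ as new variables, and define
\[
P=\Big\{u\prod_{y\in I}y:\ I\subseteq Y,\ u\in L(H_I)\Big\}.
\]
The order ideals $L(H_I)$ shrink as $I$ grows, so $P$ is a multicomplex. Its degree sequence is $h(M)$ by \eqref{eq:HI}. Suppose a member of $P$ given by $(I,u)$ has degree less than $d$. Then $I\ne Y$ and $\deg u<d-|I|$. By the claim, $u\in L(H_{I\cup y})$ for the least $y\in Y\setminus I$, so this member is not maximal. Hence $P$ is pure.
\end{proof}

Thus any matroid of rank $d$ satisfies Stanley's conjecture after $d$ suitable parallel elements are added. For example, the conjecture holds for the graphic matroid obtained from any connected graph by doubling the edges of a spanning tree.

\section{Open questions}\label{sec:questions}

\subsection{The decreasing part of the $h$-vector}
Let $M$ be any matroid, and let $k$ be the last degree in which $h(M)$ attains its maximum. Theorem \ref{thm:g} and the construction in Theorem \ref{thm:main} show that $(h_0,\dots,h_k)$ is a pure O-sequence. What remains of Conjecture \ref{conj:Stanley} is to account for the entries after degree $k$. The first open case is the following.

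\begin{question}
Does Conjecture \ref{conj:Stanley} hold for coloop-free matroids of rank $d$ with $h_{d-2}\le h_{d-1}$?
\end{question}

\subsection{Disjoint bases}
The matroids in Theorem \ref{thm:parallel} have two disjoint bases of a very special form.

\begin{question}
Does Conjecture \ref{conj:Stanley} hold for every matroid with two disjoint bases?
\end{question}

By the Nash-Williams--Tutte theorem, a positive answer would settle the conjecture for all $4$-edge-connected graphs.

\end{document}
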